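# Fractional Maps and Periodic Windows: Memory Destabilizes Long Cycles with Few Excursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of long cycles in the fractional difference Caputo Universal $\alpha$-Family of Maps of any non-integer order. We show that changing $N$ coefficients per period in a hyperbolic $p$-periodic tangent equation changes the sum of its positive exponents by at most $(N+1)^{CN}p^{-1}\log p$. As a result, a linearly stable cycle of period $p$ has at least $c\log p/\log\log p$ points outside a small neighborhood of any hyperbolic unstable fixed point, and outside any expanding region. No nonlinearities or parameter values are excluded. The same holds for fractional maps with $0<\alpha<2$, $\alpha\ne1$. The estimate fails for $\alpha=1$ and $\alpha=2$.

## 1. Introduction

Maps with power-law memory are basic models of nonlinear fractional dynamics. Tarasov and Zaslavsky (2008) derived fractional maps from equations of kicked systems. Edelman (2014) introduced the fractional difference Caputo Universal, Standard, and Logistic $\alpha$-Families of Maps ($\alpha$FMs), whose memory is asymptotically a power law. He proposed to use them to find general properties of systems with such memory, and observed numerically that the two kinds of maps behave alike.

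The later theory is reviewed in Edelman (2025). Stability of fixed points was determined by Abu-Saris and Al-Mdallal (2013) and Čermák et al. (2015). Equations for asymptotic cycles were derived by Edelman (2021) and Edelman and Helman (2022), and equations for their bifurcations by Edelman et al. (2023). The work closest to ours is Bhalekar and Gade (2023), who found the characteristic equation and the stability region for period two and noted that no such cycle is superstable. We know of no earlier general restriction on stable cycles of large period.

In maps without memory, a cycle may stay arbitrarily long near an unstable fixed point and still be stable, because one well-placed excursion cancels all the accumulated expansion. This mechanism produces periodic windows of the Logistic Map, sinks near homoclinic tangencies (Gavrilov and Shilnikov (1972); Newhouse (1974)), and islands of the Standard Map (Duarte (1994)). For dissipative surface maps, sinks with boundedly many excursions are known to be finite in number only in an almost-everywhere sense (Tedeschini-Lalli and Yorke (1986); Gorodetski and Kaloshin (2007)).

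Our aim is to prove that memory of non-integer order switches this mechanism off. No bounded number of excursions can stabilize a long cycle, however they are tuned.

In Sec. 2 we recall the maps and define the multipliers of a cycle. In Sec. 3 we prove a weighted estimate for fractional difference operators. In Sec. 4 we use it to obtain the main theorems and apply them to the Standard and Logistic $\alpha$FMs. Sec. 5 summarizes the results and their limits.

## 2. Fractional $\alpha$-Families of Maps and Their Cycles

Both Universal $\alpha$FMs have the form

$$x_n=P(n)-\sum_{k=M}^{n-1}U_{n-k}\,G(x_k),\tag{1}$$

where $G\in C^1$ and the polynomial $P$ is fixed by the initial conditions.

- For fractional difference maps, $U_s=\Gamma(s+\alpha-1)/[\Gamma(\alpha)\Gamma(s)]$ and $M=\lceil\alpha\rceil-1$.
- For fractional maps, $U_s=s^{\alpha-1}/\Gamma(\alpha)$ and $M=0$.

The Standard $\alpha$FM has $G=K\sin x$, and the Logistic $\alpha$FM has $G=x-Kx(1-x)$. Put

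$$U(z)=\sum_{s\ge1}U_sz^{s-1},\qquad D(z)=\frac1{U(z)}=\sum_{j\ge0}d_jz^j,\qquad h(z)=\frac{D(z)}z .$$

We use only the following property of the memory.

**(K)** The $d_j$ are real, $d_0\neq0$, and $D$ is holomorphic in $\{|z|<r\}\setminus[1,r)$ for some $r>1$. Near $u=0$,

$$D(e^u)=(-u)^\alpha F\big(u,(-u)^\alpha\big),\tag{2}$$

where $F$ is holomorphic near $(0,0)$, $F(0,0)\ne0$, and $\alpha>0$ is not an integer.

For fractional difference maps $D(z)=(1-z)^\alpha$, so (K) holds for every non-integer $\alpha>0$.

For fractional maps $U=\mathrm{Li}_{1-\alpha}(z)/[\Gamma(\alpha)z]$. The polylogarithm is holomorphic off $[1,\infty)$, and $\mathrm{Li}_{1-\alpha}(e^u)-\Gamma(\alpha)(-u)^{-\alpha}$ is holomorphic near $0$ (Olver et al. (2010), Sec. 25.12). This gives Eq. (2). If $0<\alpha<2$ and $\alpha\ne1$, the coefficients $u_n$ of $(1-z)^{\lceil\alpha\rceil-1}U$ decrease strictly to zero. Hence

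$$(1-z)^{\lceil\alpha\rceil}U=u_0-\sum_{n\ge1}(u_{n-1}-u_n)z^n$$

vanishes in the closed unit disk only at $z=1$, and (K) follows.

### 2.1 Multipliers

By a cycle we mean a $p$-periodic solution of

$$\sum_{j\ge0}d_jx_{n+1-j}+G(x_n)=0 .\tag{3}$$

This is the system for asymptotically periodic points of Edelman and Helman (2022), written in terms of $D$. The series $\sum d_j$ converges absolutely (see Lemma 3). The tangent equation is

$$(H_ay)_n:=\sum_{j\ge0}d_jy_{n+1-j}+a_ny_n=0,\qquad a_n=G'(x_n).\tag{4}$$

Only the periodicity of $a$ matters below, so orbits of the Standard $\alpha$FM that are periodic modulo $2\pi$ are also covered.

Let $(Sv)_n=v_{n-1}$ be the cyclic shift on $\mathbb C^p$, with the Euclidean norm, and let $\omega=e^{2\pi i/p}$. We call the vector $(\omega^{-kn})_n$ the mode $k$. The substitution $y_n=e^{-\zeta n/p}v_n$, $\operatorname{Re}\zeta\le0$, turns $H_a$ into the matrix

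$$H_a(\zeta)=h(e^{\zeta/p}S)+\operatorname{diag}(a).$$

Its first term multiplies the mode $k$ by $h(e^{(\zeta+2\pi ik)/p})$. With $\Omega=\operatorname{diag}(\omega^n)$,

$$H_a(\zeta+2\pi i)=\Omega H_a(\zeta)\Omega^{-1}.\tag{5}$$

For $w=e^\zeta$ and $z=e^{\zeta/p}$ define

$$\Phi_a(w)=\det\big(D(zS)+zS\operatorname{diag}(a)\big)=\pm w\det H_a(\zeta).$$

This function is holomorphic for $|w|<1$ and continuous for $|w|\le1$, and $\Phi_a(0)=d_0^p$.

Each zero $w_i$ in the open disk gives a solution of Eq. (4) with $y_{n+p}=y_n/w_i$. We call $1/w_i$ an *unstable multiplier*. A cycle is *linearly stable* if it has none, so neutral cycles count as stable. By Jensen's formula, the sum of the positive exponents is

$$\mathcal L(a):=\frac1p\sum_i\log\frac1{|w_i|}=\frac1p\lim_{r\uparrow1}\big\langle\log|\Phi_a|\big\rangle_r-\log|d_0|,\tag{6}$$

where $\langle\cdot\rangle_r$ is the mean over $|w|=r$.

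Multipliers have a direct meaning for trajectories of Eq. (1). A small change $\epsilon$ of the $l$-th kick changes $x_n$ by $-\epsilon R(n,l)$ to first order. Here $R(n,l)=0$ for $n\le l$, and $R(\cdot,l)$ solves Eq. (4) along the trajectory with right side $\delta_{nl}$.

**Lemma 1.** *Let $G'(x_n)-a_n\to0$ along a trajectory, where $a$ is $p$-periodic. If $|R(n,l)|\le Ce^{\gamma(n-l)}$, $\gamma\ge0$, for all large $l$ and all $n>l$, then $a$ has no multiplier of modulus greater than $e^{\gamma p}$.*

*Proof.* Each $R(n,l)$ is a polynomial in the coefficients at times between $l$ and $n$. So $R(n+kp,l+kp)$ tends, as $k\to\infty$, to the triangular inverse $R_a(n,l)$ of $H_a$, which obeys the same bound. For a solution $y$ with a multiplier of modulus greater than $e^{\gamma p}$, the double sum $R_aH_ay$ converges absolutely. Hence $y=R_aH_ay=0$. ∎

### 2.2 Hyperbolic coefficients

Let $A\ge1$. A real $p$-periodic sequence $b$ is *$A$-hyperbolic* if $|b_n|\le A$ and $\|H_b(i\xi)^{-1}\|\le A$ for all real $\xi$. From now on, $c$ and $C$ denote positive constants that depend only on $D$ and $A$.

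**Lemma 2.** *If $b$ is $A$-hyperbolic, then $\|H_b(\zeta)^{-1}\|\le2A$ for $-cp\le\operatorname{Re}\zeta\le0$. If, in addition, $b$ has an unstable multiplier, then $\mathcal L(b)\ge c$.*

*Proof.* The matrix $H_b(\zeta)-H_b(i\operatorname{Im}\zeta)$ is diagonal in the basis of modes. By uniform continuity of $h$, its norm is at most $1/(2A)$ when $|\operatorname{Re}\zeta|/p\le c$. This gives the first claim and shows that $|w_i|\le e^{-cp}$. ∎

## 3. Fractional Difference Operators on Sequences without Low Frequencies

In this section we show that $H_a$ has no approximate null vectors whose lowest modes vanish. We use a Carleman-type estimate. Its weights are Hermite–Biehler functions, as in de Branges (1968). Their zeros come from dividing a measure into unit masses, a device familiar from the theory of Beurling and Malliavin (1962). The summation formula below is of Abel–Plana type.

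**Lemma 3.** *Let $\nu=\min(\alpha,1/2)$. There are $\rho>0$ and a function $\mathsf c(s)$ such that $d_j=\mathsf c(j)+O(e^{-\rho j})$ and $|\mathsf c(s)|\le C|s|^{-1-\nu}$ for $\operatorname{Re}s\ge0$, $|s|\ge1$. For integers $J\ge1$ and $0<\theta<2\pi$,*

$$\sum_{j>J}\mathsf c(j)e^{ij\theta}=i\int_{\mathbb R}\frac{\mathsf c(s)e^{i\theta s}}{1+e^{-2\pi\tau}}\,d\tau,\qquad s=J+\tfrac12+i\tau .\tag{7}$$

*Proof.* In Cauchy's formula for $d_j$, push the contour to the circle $|z|=e^{2\rho}$ and the two sides of the slit, with $\rho$ small. Multiply the jump across the slit by a smooth cutoff that equals $1$ on $[0,\rho]$ and vanishes beyond $2\rho$. This gives $d_j=\mathsf c(j)+O(e^{-\rho j})$, where

$$\mathsf c(s)=\int_0^{2\rho}e^{-us}\psi(u)\,du .$$

By Eq. (2), $|\psi^{(k)}(u)|\le Cu^{\nu-k}$ for $k=0,1,2$. Split the integral at $u=1/|s|$ and integrate twice by parts in the second piece. This yields the bound on $\mathsf c$.

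For $0<\operatorname{Re}\beta<2\pi$ one has $\int_{\mathbb R}e^{-\beta\tau}(1+e^{-2\pi\tau})^{-1}d\tau=1/(2\sin(\beta/2))$. So, with $e^{-us}$ in place of $\mathsf c(s)$, both sides of Eq. (7) equal

$$\frac{e^{(i\theta-u)(J+1/2)}}{2\sinh((u-i\theta)/2)} .$$

Integration against $\psi$ completes the proof. ∎

**Lemma 4.** *Let $p\ge2$, $0<\varepsilon\le1$, $\Lambda>0$, $R=\pi/\varepsilon$, and let $B$ be a set of $N\ge1$ residues modulo $p$. There are $m'\le C(\varepsilon,\Lambda)N$ real numbers $\lambda_l$ such that*

$$E(x)=\prod_{l=1}^{m'}\sin\frac{\pi(x-\lambda_l-iR)}p$$

*satisfies*

$$|\operatorname{Re}(E'/E)|\le3\varepsilon\ \text{ on }\mathbb R,\qquad \operatorname{Im}(E'/E)\ge\Lambda\ \text{ on }B,\qquad \max_{\mathbb R}|E|\le p^{m'}\min_{\mathbb R}|E| .\tag{8}$$

*Proof.* Let $q(x)=(\pi/p)\cot(\pi x/p)$. The function

$$\phi_0(x)=-i\sum_{t\in B}q(x-t-2iR)$$

is $p$-periodic and holomorphic for $\operatorname{Im}x<2R$. Each of its terms has positive real part there. Also $\phi_0\to\pi N/p$ as $\operatorname{Im}x\to-\infty$, and $\operatorname{Re}\phi_0\ge1/(2R)$ on $B$.

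Put $\phi=\varepsilon\log(1+L\phi_0)$, where $L\ge L_0=2Re^{1+\Lambda/\varepsilon}$. Then $\operatorname{Re}\phi>0$, $|\operatorname{Im}\phi|<\pi\varepsilon/2$, and $\operatorname{Re}\phi\ge\Lambda+\varepsilon$ on $B$. The Schwarz integral formula gives, for real $x$,

$$i\phi(x)=\int_0^pq(x-\lambda-iR)\,d\mu(\lambda),\qquad d\mu=\frac1\pi\operatorname{Re}\phi(\lambda+iR)\,d\lambda .$$

The mass of $\mu$ is $(p\varepsilon/\pi)\log(1+L\pi N/p)$. For $L=L_0$ it is at most $\varepsilon L_0N$. Increase $L$ until the mass is an integer $m'\le\varepsilon L_0N+1$.

Divide $[0,p]$ into $m'$ intervals of unit mass and take one point $\lambda_l$ in each. Since $E'/E=\sum_lq(x-\lambda_l-iR)$,

$$\Big|\frac{E'}E-i\phi\Big|\le\int_0^p|q'(x-\lambda-iR)|\,d\lambda=\frac{\pi^2/p}{\sinh(\pi R/p)\cosh(\pi R/p)}\le\frac\pi R=\varepsilon .$$

This proves the first two estimates. The third follows from $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$ and $\coth(\pi R/p)\le p$. ∎

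**Lemma 5.** *There is an integer $m_0=m_0(D,A)$ with the following property. Let $b$ be $A$-hyperbolic. Let $|a_n|\le A$, with $a=b$ outside a set $B$ of $N\ge1$ residues. Put $m=m_0N$, and let $p>2m$ and $0<\xi<2\pi$. If $v$ is orthogonal to the modes $-m\le k<m$, then*

$$\|v\|\le4A\,p^m\,\|H_a(i\xi)v\| .\tag{9}$$

*Proof.* Put $y_n=e^{-i\xi n/p}v_n$; norms are taken over one period. Then $y_n=Y(n)$, where

$$Y(x)=\sum_{k=m}^{p-m-1}y^{(k)}e^{-i\theta_kx},\qquad\theta_k=\frac{\xi+2\pi k}p .$$

Take $E$ from Lemma 4 with $\Lambda=16\pi A^2$ and an $\varepsilon$ chosen below. Fix $m_0$ so that $m'\le m$. Let $E^\sharp(x)=\overline{E(\bar x)}$ and $W_n=|E(n)|$.

Multiplication by $E$ or $E^\sharp$ shifts frequencies by at most $\pi m/p$. So each of the functions $Z=EY$ and $Z=E^\sharp Y$ is a combination of exponentials $e^{-i\theta x}$ with $\theta\in(0,2\pi)$, spaced by $2\pi/p$. By Parseval's identity,

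$$\|Z'\|\le2\pi\|Wy\|,\qquad\|Z(\cdot+1-s)\|\le(1+e^{-2\pi\operatorname{Im}s})\|Wy\| .\tag{10}$$

*The distant past.* Write $H_b=H^0+T$, where $(Ty)_n=\sum_{j>J}\mathsf c(j)y_{n+1-j}$. By Eq. (7),

$$(Ty)_n=i\int_{\mathbb R}\frac{\mathsf c(s)\,Y(n+1-s)}{1+e^{-2\pi\tau}}\,d\tau .$$

For $\tau\ge0$ we have

$$|E(n+1-s)|\ge|E(n+\tfrac12-J)|\ge e^{-3\varepsilon J}W_n .$$

For $\tau\le0$ the same holds with $E^\sharp$. Therefore Eq. (10) gives

$$\|WTy\|\le e^{3\varepsilon J}\,\|Wy\|\int_{\mathbb R}|\mathsf c(J+\tfrac12+i\tau)|\,d\tau .$$

By Lemma 3 we can fix $J$ so large that this integral and $\sum_{j>J}|\mathsf c(j)|$ are both at most $1/(12A)$.

*The recent past.* The convolution coefficients $\ell_j$ of $H^0$ decay exponentially. By Eq. (8),

$$\|H^0Wy-WH^0y\|\le\sum_j|\ell_j|\big(e^{3\varepsilon|j-1|}-1\big)\|Wy\| .$$

Fix $\varepsilon$ so small that this sum is at most $1/(6A)$ and $e^{3\varepsilon J}\le2$. Then

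$$\|Wy\|\le A\|H_bWy\|\le A\|WH_by\|+\tfrac12\|Wy\| .\tag{11}$$

*The set $B$.* On the real line,

$$\frac{(EY)'}E-\frac{(E^\sharp Y)'}{E^\sharp}=2i\operatorname{Im}\Big(\frac{E'}E\Big)Y .$$

Eqs. (8) and (10) therefore give $\|Wy\|_{\ell^2(B)}\le(2\pi/\Lambda)\|Wy\|$. Hence

$$\|W(a-b)y\|\le\frac{4\pi A}\Lambda\|Wy\|=\frac1{4A}\|Wy\| .$$

Together with Eq. (11), this yields $\|Wy\|\le4A\|WH_ay\|$. The last estimate in Eq. (8) now gives Eq. (9). ∎

## 4. Stability of Long Cycles

We will need a standard consequence of the two-constants theorem (see Ransford (1995), Sec. 4.3).

**(P)** Let $\mathcal O$ be a domain that contains a compact line segment $I$ and a compact set $\mathcal K$. There is $\theta\in(0,1)$ with the following property. If $f$ is holomorphic and $|f|\le1$ in $\mathcal O$, and $|f|\le\eta$ on a subset of $I$ of at least half its length, then $|f|\le\eta^\theta$ on $\mathcal K$.

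To see this, apply the two-constants theorem in a thin rectangle with $I$ inside one of its sides, and continue with a chain of three-circle inequalities.

**Theorem 1.** *Assume (K). Let $p\ge2$ and let $b$ be an $A$-hyperbolic $p$-periodic sequence. Let $a$ be a real $p$-periodic sequence with $|a_n|\le A$ that differs from $b$ at no more than $N\ge1$ points per period. Then*

$$-(N+1)^{CN}\,\frac{\log p}p\ \le\ \mathcal L(a)-\mathcal L(b)\ \le\ \frac{CN}p,\tag{12}$$

*where $C$ depends only on $D$ and $A$.*

The idea is that a very small determinant stays small after continuation to both sides of the branch cut of $h$. This forces an approximate null vector to lose its lowest modes, which Lemma 5 forbids. Branch cuts have been used in a related way for unique continuation of nonlocal operators; see García-Ferrero and Rüland (2020).

*Proof.* By Eq. (6), $0\le\mathcal L\le C$. So we may assume that $p/N$ exceeds any given constant. Let $m=m_0N$ and let $B=\{t_1,\dots,t_N\}$ contain all points where $a\neq b$.

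*Step 1: notation and upper bounds.* The matrix $H_b(\zeta)$ is holomorphic in the slit strip

$$\mathcal O=\{-4m<\operatorname{Re}\zeta<3\}\setminus\bigcup_k\big(2\pi ik+[0,\infty)\big).$$

By Eq. (2), it also continues from above across the real axis into the disk $|\zeta-3/2|<1$. Values on the segment $[1,2]$ will refer to this continuation. The argument of Lemma 2 gives $\|H_b(\zeta)^{-1}\|\le2A$ in $\mathcal O$ and in this disk.

Let $H_j(\zeta)$ be the matrix with coefficients $a$ at $t_1,\dots,t_j$ and $b$ elsewhere. Put

$$\Psi_j=\frac{\det H_j}{\det H_b}.$$

The matrix $H_b^{-1}H_j$ is the identity plus a matrix of rank at most $N$ and norm at most $4A^2$. Hence, with $Q=2A(1+4A^2)^N$,

$$|\Psi_j|\le Q,\qquad\big\|\operatorname{adj}H_j/\det H_b\big\|\le Q .$$

Since $\Psi_N=\Phi_a/\Phi_b$, Eq. (6) gives the upper bound in Eq. (12).

Let $I_0=\{i\xi:\pi/2\le\xi\le3\pi/2\}$ and $\eta_j=\max_{I_0}|\Psi_j|/Q\le1$. In Steps 2–4 we prove

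$$\eta_{j-1}\le p^{CN}\eta_j^{\vartheta},\qquad\vartheta=(N+1)^{-C}.\tag{13}$$

Fix $j$ and write $t=t_j$, $\delta=a_t-b_t$, $\eta=\eta_j$. With $e_t$ the $t$-th unit vector and $\mathbf 1=(1,\dots,1)^T$, put

$$v=\frac{(\operatorname{adj}H_j)e_t}{\det H_b},\qquad v^*=\frac{e_t^T\operatorname{adj}H_j}{\det H_b},\qquad f=\frac{\mathbf 1^Tv}{\sqrt p},\qquad f^*=\frac{v^*\mathbf 1}{\sqrt p}.$$

Neither $v$ nor $v^*$ depends on the entry $(t,t)$ of $H_j$. Therefore

$$H_jv=\Psi_je_t,\qquad H_{j-1}v=\Psi_{j-1}e_t,\qquad\Psi_j-\Psi_{j-1}=\delta v_t .\tag{14}$$

*Step 2: the jump across the cut.* Apply (P) in the fixed domain

$$\{-4<\operatorname{Re}\zeta<0\}\cup\{-1<\operatorname{Re}\zeta<3,\ 0<\operatorname{Im}\zeta<2\pi\}\cup\{|\zeta-3/2|<1\}.\tag{15}$$

We get $|\Psi_j|\le Q\eta^\theta$ on $[1,2]$, with an absolute constant $\theta$. If $|\delta|\le\eta^{\theta/2}$, then Eq. (14) gives $\eta_{j-1}\le2\eta^{\theta/2}$, and Eq. (13) holds. So assume that $|\delta|>\eta^{\theta/2}$.

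For $\zeta\in[1,2]$ let $X=H_{j-1}(\zeta)$. The entrywise conjugate $\bar X$ is the boundary value from below. Only the mode $0$ meets the cut, so

$$X-\bar X=\frac\beta p\,\mathbf 1\mathbf 1^T,\qquad\beta=2i\operatorname{Im}h(e^{\zeta/p}+i0).$$

By Eq. (2),

$$|\beta|=2\,|F(0,0)\sin\pi\alpha|\,(\zeta/p)^\alpha(1+o(1))\ge cp^{-\alpha}.$$

This is the only place where we need $\alpha$ to be non-integer.

Take the entry $(t,t)$ of the identity

$$\operatorname{adj}X\,(X-\bar X)\operatorname{adj}\bar X=\det X\operatorname{adj}\bar X-\det\bar X\operatorname{adj}X .$$

Multiply it by $\delta/|\det H_b|^2$ and use Eq. (14). The result is

$$\delta\beta\,f^*\bar f=\Psi_{j-1}\overline{\Psi_j}-\overline{\Psi_{j-1}}\,\Psi_j .\tag{16}$$

Hence $|ff^*|\le CQ^2p^\alpha\eta^{\theta/2}$ on $[1,2]$. So one of $|f|$ and $|f^*|$ is at most $CQp^{\alpha/2}\eta^{\theta/4}$ on a subset of $[1,2]$ of length at least $1/2$.

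Transposition followed by the reflection $n\mapsto-n$ turns $H_a(\zeta)$ into the matrix with the reflected coefficients. It preserves hyperbolicity and all $\Psi_j$, and it interchanges $f$ and $f^*$. We may therefore assume that the small function is $f$.

*Step 3: from the mode $0$ to the other low modes.* By (P) in the domain (15), the bound on $|f|/Q$ passes to the disk $|\zeta+2|\le1$, raised to a fixed positive power.

Next let $-2m\le\operatorname{Re}\zeta_0<0$ and $r=|\operatorname{Re}\zeta_0|$. Suppose that $|f|/Q\le\epsilon$ on the disk with center $\zeta_0$ and radius $r/2$. The three-circle theorem gives $|f|/Q\le\epsilon^{\log_2(4/3)}$ on the concentric disk of radius $3r/4$. That disk contains the disk with center $\zeta_1$ and radius $|\operatorname{Re}\zeta_1|/2$ whenever $|\zeta_1-\zeta_0|\le r/6$.

For $|k|\le m$, move the center from $-2$ to $-2m$, then to $-2m+2\pi ik$, and then to $-2+2\pi ik$. This takes $O(\log(m+1))$ such steps. One more application of (P), in a translate of the union of the first two sets in Eq. (15), gives

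$$|f(i\xi+2\pi ik)|\le CQp^{\alpha/2}\eta^{\vartheta},\qquad i\xi\in I_0,\quad|k|\le m,\tag{17}$$

with $\vartheta=(N+1)^{-C}$.

By Eq. (5), $v(\zeta+2\pi ik)=\omega^{-kt}\Omega^kv(\zeta)$. So the left side of Eq. (17) is the length of the projection of $v(i\xi)$ on the mode $k$.

*Step 4: use of Lemma 5.* On $I_0$ write $v=v'+v''$, where $v'$ is the projection on the modes $-m\le k<m$. By Eq. (17),

$$\|v'\|\le C\sqrt m\,Qp^{\alpha/2}\eta^\vartheta .$$

By Lemma 5 and Eq. (14),

$$\|v''\|\le4Ap^m\big(|\Psi_j|+C\|v'\|\big).$$

Since $|\Psi_{j-1}|=\|H_{j-1}v\|\le C\|v\|$, Eq. (13) follows.

*Step 5: iteration.* We have $\eta_0=1/Q$, and Eq. (13) reads

$$\log\frac1{\eta_j}\le\vartheta^{-1}\Big(\log\frac1{\eta_{j-1}}+CN\log p\Big).$$

Therefore

$$\log(1/\eta_N)\le(N+1)^{CN}\log p .\tag{18}$$

As a function of $w$, $\log|\Psi_N/Q|$ is subharmonic and nonpositive in the annulus $e^{-3}\le|w|\le r$, for $e^{-1}\le r<1$. Seen from the circle $|w|=e^{-2}$, the Poisson kernel of the outer boundary is bounded below uniformly in $r$. Letting $r\uparrow1$ and using Eq. (6), we get

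$$\log|\Psi_N/Q|\le c\big[p(\mathcal L(a)-\mathcal L(b))-\log Q\big]\qquad\text{on }\operatorname{Re}\zeta=-2 .$$

By (P), the same bound holds on $I_0$ with a smaller $c$. Comparison with Eq. (18) gives the lower bound in Eq. (12). ∎

The order $p^{-1}\log p$ is attained already for $N=1$. Take a large constant $b$, so that the mean $g_0$ of $1/(h+b)$ over the unit circle is nonzero, and put $a_0=b-1/g_0$. On $|w|=1$, the function $g_0\Psi_1$ is the error of a $p$-point Riemann sum for $g_0$. It is $O(p^{-\nu})$ because $h$ is Hölder continuous. Thus $\mathcal L(b)-\mathcal L(a)\ge(\nu\log p-C)/p$.

### 4.1 Universal $\alpha$FMs

We consider two kinds of sets $\mathcal Z\subset\mathbb R$. In both, $g$ is real and $\kappa>0$.

- **(a) Near a hyperbolic unstable fixed point.** The function $D(z)+gz$ has a zero in $|z|<1$, and $|h+g|\ge2\kappa$ on $|z|=1$. Then $\mathcal Z=\{x:|G'(x)-g|\le\kappa\}$. This set contains a neighborhood of any fixed point at which $G'=g$.
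- **(b) An expanding region.** Here $\mathcal Z=\{x:|G'(x)-g|\ge\max_{|z|=1}|h(z)+g|+\kappa\}$.

**Theorem 2.** *Assume (K), and let $\mathcal Z$ be of type (a) or (b). Every linearly stable cycle of period $p\ge3$ on which $|G'|\le A_0$ has at least*

$$c\,\frac{\log p}{\log\log p}$$

*points per period outside $\mathcal Z$. The constant $c>0$ depends only on $D$, $A_0$, $g$, and $\kappa$.*

*Proof.* Let $N$ be the number of points outside $\mathcal Z$. Put $b_n=G'(x_n)$ when $x_n\in\mathcal Z$. At the other points put $b_n=g$ in case (a), and $b_n=g+\max|h+g|+\kappa$ in case (b). In both cases a Neumann series gives $\|H_b(i\xi)^{-1}\|\le1/\kappa$.

The number of unstable multipliers is the winding number of $\Phi_b$ on the unit circle.

- In case (a), the straight homotopy from $b$ to the constant $g$ preserves invertibility. The constant sequence has the unstable multiplier $z_0^{-p}$, where $z_0$ is the zero of $D+gz$.
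- In case (b), $H_b$ is homotopic through invertible matrices to $\operatorname{diag}(b-g)$. So $\Phi_b=\pm w\det H_b$ has winding number one.

In both cases $b$ has an unstable multiplier, and $\mathcal L(b)\ge c$ by Lemma 2. Since $\mathcal L(a)=0$, we have $N\ge1$. Theorem 1 now gives $(N+1)^{CN}\ge cp/\log p$, which implies the claim. ∎

For fixed $N$ the proof gives more. The product of the unstable multipliers of a long cycle with at most $N$ points outside $\mathcal Z$ is at least $e^{cp}$ in modulus.

### 4.2 Fractional Difference Standard and Logistic $\alpha$FMs with $0<\alpha<2$, $\alpha\ne1$

For $0<\theta<2\pi$,

$$h(e^{i\theta})=\big(2\sin(\theta/2)\big)^\alpha e^{i[\alpha(\theta-\pi)/2-\theta]}.$$

The phase lies in $(-2\pi,0)$, so $h$ is never positive on the unit circle. For $g<0$, the function $D+gz$ changes sign on $(0,1)$. Every $g<0$ is therefore of type (a).

- **Standard $\alpha$FM.** Theorem 2 applies to a neighborhood of $x=\pi$ for every $K>0$. It also applies to the region $K|\cos x|\ge2^\alpha+\kappa$. So a stable cycle of period $p$ visits the strips $K|\cos x|<2^\alpha+\kappa$ at least $c\log p/\log\log p$ times. This second statement holds for every non-integer $\alpha>0$.
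- **Logistic $\alpha$FM.** Eq. (3), taken at a point of largest modulus, gives $K|x_n|\le|K-1|+\sum|d_j|$ on every cycle. So Theorem 2 applies to a neighborhood of $x=0$, uniformly for $K$ in compact subsets of $(1,\infty)$.

In particular, stable cycles that make a bounded number of rounds along a homoclinic loop of either fixed point have bounded period.

### 4.3 Fractional Difference Logistic $\alpha$FM with $\alpha$ close to 1

The cycles that carry the narrow windows of the regular Logistic Map near $K=4$ survive the introduction of memory. They lose only their stability.

**Theorem 3.** *Let $|\alpha-1|\le1/200$. For every $p\ge3$ and $x_0\in[0.45,0.55]$ there are $K\in[3.5,4.5]$ and a cycle through $x_0$ with*

$$x_1\in[0.9,1.1],\qquad|x_n|\le1/4\quad(2\le n\le p-1).\tag{19}$$

*For $\alpha=1$ and $x_0=1/2$ this cycle is superstable. For $\alpha\ne1$ there is $p_*(\alpha)$ such that no cycle satisfying Eq. (19), with $K\in[3.5,4.5]$ and $p>p_*(\alpha)$, is linearly stable.*

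*Proof.* The coefficients of $(1-z)^\alpha-(1-z)$ have absolute sum $2|\alpha-1|\le0.01$. So Eq. (3) reads $x_{n+1}=Kx_n(1-x_n)+r_n$, where $r_n$ is linear in the cycle and $|r_n|\le0.011$ on the stated box. With $x_p=x_0$, consider the map

$$K\mapsto\frac{x_1-r_0}{x_0(1-x_0)},\qquad x_n\mapsto\frac12\pm\sqrt{\frac14-\frac{x_{n+1}-r_n}K},$$

with the plus sign for $n=1$ and the minus sign for $2\le n\le p-1$. The images of $K$, $x_1$, and the other $x_n$ lie in $[3.55,4.49]$, $[0.91,1.08]$, and $[-0.08,0.21]$, respectively. Brouwer's theorem gives the cycle. For $\alpha=1$ and $x_0=1/2$ it passes through the critical point.

For $n\ne0$ we have $|G'(x_n)-1|=K|1-2x_n|\ge1.75$, while $|h+1|\le1.01$ on the unit circle. So at most one point lies outside the set of type (b) with $g=1$ and $\kappa=0.7$. Theorem 2 completes the proof. ∎

### 4.4 The cases $\alpha=1$ and $\alpha=2$

Theorem 1 fails at these orders, already for $N=1$ and $b_n=-1$.

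- For $\alpha=1$, Eq. (4) is $y_{n+1}=(1-a_n)y_n$. Here $\mathcal L(b)=\log2$, but $a_0=1$ gives $\mathcal L(a)=0$ for every $p$.
- For $\alpha=2$, $\mathcal L(b)=\log\frac{3+\sqrt5}2$. Let $u_0=0$, $u_1=1$, and $u_{n+1}=3u_n-u_{n-1}$. The monodromy matrix has determinant one and trace $(2-a_0)u_p-2u_{p-1}$. The bounded choice $a_0=2-2u_{p-1}/u_p$ gives the multipliers $\pm i$, so again $\mathcal L(a)=0$.

## 5. Conclusion

In the regular Logistic and Standard Maps, one step can cancel the expansion accumulated over an arbitrarily long time. With memory of non-integer order, $N$ steps per period reduce the product of the unstable multipliers by a factor of at most $p^{(N+1)^{CN}}$, while that product grows exponentially with $p$. This property is shared by fractional and fractional difference maps and holds for every nonlinearity. It is a general property of the kind sought in Edelman (2014), and it separates these maps from their counterparts of orders one and two.

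The results concern linear stability, in the sense of Sec. 2.1. The constants are not computed, and Theorem 3 shows that they cannot be uniform as $\alpha\to1$. The dependence on $p$ in Eq. (12) is sharp, but we do not know the optimal dependence on $N$. We have not excluded stable cycles with many excursions. Whether the Logistic $\alpha$FM has an interval of chaotic parameters with no periodic windows at all remains open.
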